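\documentclass[a4paper]{article}
\usepackage{lmodern}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\zs}{z_\star}
\newcommand{\zb}{\bar z_\star}
\newcommand{\So}{\Sigma_{\mathrm{out}}}

\begin{document}
\title{A short proof of the large gap asymptotics at the hard edge\\ for Muttalib--Borodin ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
At the hard edge of the Muttalib--Borodin ensembles, the probability of a gap on $[0,s]$ behaves like
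\[
C\exp\big(-as^{2\rho}+bs^{\rho}+c\ln s\big)\qquad\text{as }s\to+\infty .
\]
Claeys, Girotti and Stivigny found $\rho$, $a$, $b$, and Charlier, Lenells and Mauersberger found $c$ and $C$. We give a short proof of the whole formula for all $\theta>0$ and $\alpha>-1$. We use the same Riemann--Hilbert problem, but solve it only to leading order. The main term is a sum which is evaluated by the midpoint rule, and the one correction that matters is read off from a loop equation. No earlier large gap asymptotics are assumed, not even those of the Bessel kernel.
\end{abstract}

\noindent{\small{\sc AMS Subject Classification (2020)}: 41A60, 60B20, 33B15, 35Q15.}

\noindent{\small{\sc Keywords}: Muttalib--Borodin ensembles, large gap probability, Riemann--Hilbert problems, loop equations.}

\tableofcontents

\section{Introduction and main results}
For $\theta>0$ and $\alpha>-1$, the Muttalib--Borodin ensemble with Laguerre weight is the random configuration of $n$ points in $(0,+\infty)$ whose density is proportional to
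\begin{equation}\label{MB}
\prod_{1\le j<k\le n}(x_k-x_j)(x_k^\theta-x_j^\theta)\prod_{j=1}^n x_j^\alpha e^{-x_j}.
\end{equation}
It goes back to Muttalib's work on disordered conductors \cite{Mut}, and it can be realized by triangular random matrices \cite{Che,FW}. The case $\theta=1$ is the Laguerre unitary ensemble.

Borodin \cite{Bor} showed that the points form a determinantal process and computed the limit of its kernel at the origin. In the form given in \cite{CGS}, this limit is
\begin{equation}\label{kernel}
\mathbb K(x,y)=\frac1{4\pi^2}\int_\gamma du\int_{\tilde\gamma}dv\,\frac{F(u)}{F(v)}\frac{x^{-u}y^{v-1}}{u-v},\qquad
F(z)=\frac{\Gamma(z+\frac\alpha2)}{\Gamma\big(\frac{\alpha/2+1-z}{\theta}\big)} .
\end{equation}
Here $\gamma$ and $\tilde\gamma$ are disjoint upward contours that pass between the poles and the zeros of $F$. The ends of $\gamma$ go to infinity in closed sectors of the open left half-plane, and those of $\tilde\gamma$ in closed sectors of the open right half-plane. The smallest point satisfies \cite[(1.15)]{CGS}
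\begin{equation}\label{Ddef}
\lim_{n\to+\infty}\mathbb P\big(n^{1/\theta}\min_j x_j>s\big)=D:=\det\big(1-\mathbb K|_{[0,s]}\big).
\end{equation}

For $\theta=1$, $D$ is a Bessel kernel determinant. Its behavior for large $s$, including the constant factor, was conjectured by Tracy and Widom \cite{TW}. It was proved by Ehrhardt \cite{Ehr} for $|\alpha|<1$, and by Deift, Krasovsky and Vasilevska \cite{DKV} for all $\alpha>-1$. For general $\theta$, Claeys, Girotti and Stivigny \cite{CGS} related $D$ to a $2\times2$ Riemann--Hilbert (RH) problem. Their analysis gives
\begin{equation}\label{exp}
D=C\exp\big(-as^{2\rho}+bs^\rho+c\ln s+\bigO(s^{-\rho})\big)\qquad\text{as }s\to+\infty,
\end{equation}
with
\begin{equation}\label{rab}
\rho=\frac{\theta}{1+\theta},\qquad a=\frac{(1+\theta)^2}{4}\,\theta^{\frac{1-3\theta}{1+\theta}},\qquad
b=\frac{(1+\theta)(1+2\alpha-\theta)}{2}\,\theta^{-\frac{2\theta}{1+\theta}} .
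\end{equation}
The constants $c$ and $C$ were then determined by Charlier, Lenells and Mauersberger \cite{CLM}, who went on to treat the Meijer-$G$ kernel by a similar method \cite{CLM2}. To our knowledge, the long computation in \cite{CLM} has remained the only derivation of $C$ for general $\theta$.

\subsection{Main results}
We give a short proof of the following result, which is \cite[Theorem 1.1]{CLM} together with the expansion \eqref{exp} itself.

\begin{theorem}[Explicit expressions for $c$ and $C$]\label{thm1}
Let $\theta>0$ and $\alpha>-1$. Then \eqref{exp} holds with $\rho,a,b$ as in \eqref{rab}, and with
\begin{align}
c&=-\frac{6\alpha^2-6\alpha(\theta-1)+(\theta-1)^2}{12(1+\theta)},\label{c}\\
C&=\frac{G(1+\alpha)}{(2\pi)^{\alpha/2}}\,e^{d(1,\alpha)-d(\theta,\alpha)}\;
\theta^{\frac{24\alpha(\alpha+2)+15+3\theta+4\theta^2}{24(1+\theta)}}\,
(1+\theta)^{\frac{6\alpha\theta-6\alpha(1+\alpha)-(\theta-1)^2}{12\theta}}.\label{C}
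\end{align}
Here $G$ is Barnes' $G$-function and, with $\nu=\alpha+\frac{1+\theta}{2}$,
\begin{align}
d(\theta,\alpha)=\lim_{N\to+\infty}\bigg[&\sum_{k=1}^N\ln\Gamma(1+\alpha+k\theta)-\frac\theta2N^2\ln N-\frac{\theta(2\ln\theta-3)}{4}N^2-\nu N\ln N\nonumber\\
&-\Big(\frac{\ln(2\pi)}{2}-\nu+\nu\ln\theta\Big)N-\frac{12\nu^2-1-\theta^2}{24\theta}\ln N\bigg].\label{d}
\end{align}
\end{theorem}

The result is easier to prove in the variables
\begin{equation}\label{tkappa}
t=(1+\theta)\,\theta^{\frac{1-\theta}{1+\theta}}s^\rho,\qquad \kappa=\alpha+\frac{1-\theta}{2}.
\end{equation}
In place of $d$ we use
\begin{equation}\label{Lambda}
\begin{gathered}
\Lambda(\theta,\alpha)=\lim_{J\to+\infty}\bigg[\sum_{j=0}^{J-1}\ln\frac{\Gamma(1+\alpha+\theta j)}{\sqrt{2\pi}}-L(\kappa+\theta J)\bigg],\\
L(X)=\frac{X^2}{2\theta}\ln X-\frac{3X^2}{4\theta}-\frac{1+\theta^2}{24\theta}\ln X .
\end{gathered}
\end{equation}
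By Stirling's formula, consecutive terms of this sequence differ by $\bigO(J^{-3})$, uniformly in a complex neighborhood of $(\theta,\alpha)$. So the limit exists and commutes with derivatives in $\theta$ and $\alpha$.

\begin{theorem}[Asymptotics in terms of $t$]\label{thm2}
As $t\to+\infty$, uniformly for $(\theta,\alpha)$ in compact subsets of $(0,+\infty)\times(-1,+\infty)$,
\begin{equation}\label{main}
\ln D=-\frac{t^2}{4\theta}+\frac{\kappa t}{\theta}+\frac{(\theta-1)^2-12\kappa^2}{24\theta}\ln t+\frac{\ln\theta}{24}+\zeta'(-1)-\Lambda(\theta,\alpha)+\bigO(t^{-1}),
\end{equation}
where $\zeta$ is Riemann's zeta function.
\end{theorem}

\begin{remark}[The case $\theta=1$]
The relation $G(z+1)=\Gamma(z)G(z)$ and the expansion $\ln G(1+X)=L(X)|_{\theta=1}+\frac X2\ln(2\pi)+\zeta'(-1)+o(1)$, see \cite[\S5.17]{NIST}, give
\begin{equation}\label{Lambda1}
\zeta'(-1)-\Lambda(1,\alpha)=\ln\frac{G(1+\alpha)}{(2\pi)^{\alpha/2}} .
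\end{equation}
Thus \eqref{main} contains the Bessel kernel asymptotics of \cite{Ehr,DKV} for real $\alpha>-1$.
\end{remark}

\begin{remark}[The constant $\Lambda$]
Barnes' double Gamma function \cite{Bar} can be normalized by $\ln\Gamma_2(x)=\partial_u|_{u=0}\sum_{i,j\ge0}(x+i+\theta j)^{-u}$. It then satisfies $\Gamma_2(x)/\Gamma_2(x+\theta)=\Gamma(x)/\sqrt{2\pi}$ and $\ln\Gamma_2(X+\frac{1+\theta}{2})=-L(X)+o(1)$ as $X\to+\infty$. Hence $\Lambda(\theta,\alpha)=\ln\Gamma_2(1+\alpha)$ for every $\theta>0$. We will not use this. The same function occurs at the hard edge of $\beta$-ensembles \cite{For}.
\end{remark}

The second main result of \cite{CLM} follows with little extra work.

\begin{theorem}[Asymptotics to all orders]\label{thm3}
For fixed $\theta>0$ and $\alpha>-1$, the error term in \eqref{exp} has a complete asymptotic expansion $\sum_{j\ge1}C_js^{-j\rho}$ with real coefficients.
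\end{theorem}

\subsection{Outline of proofs}
For $(\theta,\alpha)=(1,0)$, a shift of all the points in \eqref{MB} shows that $\mathbb P(\min_jx_j>s/n)=e^{-s}$. This gives the classical identity
\begin{equation}\label{base}
D|_{\theta=1,\,\alpha=0}=e^{-s}=e^{-t^2/4}.
\end{equation}
Keeping $t$ fixed, we move from this point along the line $\kappa=0$ to the desired value of $\theta$, and then we vary $\alpha$. Along both segments, the RH problem of \cite{CGS} expresses the derivative of $\ln D$ as a sum $I_1+I_2$.

The term $I_1$ comes from the global parametrix. By the residue theorem it is a sum over the zeros of $F$. The summand is a digamma function, which produces $\Lambda$, plus a slowly varying function, to which the midpoint rule applies.

The term $I_2$ comes from the error in the parametrix and matters only on the line $\kappa=0$. We find it without computing that error. A matrix $\Psi$ with constant jumps has an analytic logarithmic derivative, and the analyticity of $\det(\Psi'\Psi^{-1})$ turns $I_2$ into the sum of two residues.

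\subsubsection{Comparison with the approach of \cite{CLM}}
The idea of integrating in $\theta$ is due to \cite{CLM}, and shifts of a single Gamma factor are used in \cite{CLM2}. The steepest descent analysis \cite{DZ} in Section \ref{secR} follows the scheme of \cite{CGS}. We carry it out in full, because we need uniformity in the parameters. The observation that $\det(\Psi'\Psi^{-1})$ gives a loop equation is due to Berg\`ere and Eynard \cite{BE}. The resulting expression for $I_2$ has the form of the genus one free energy of a one-cut matrix model \cite{ACKM}.

In \cite{CLM}, $\theta$ is varied with $s$ and $\alpha$ fixed. That requires the explicit first correction to the RH solution, a long series of contour integrals, the theorem of \cite{DKV} as initial value, and a symmetry argument for $\theta>1$. None of these is needed here. The correction is replaced by Lemma \ref{lemloop}, the contour integrals by two elementary real integrals, and the initial value by \eqref{base}. All $\theta>0$ are treated together. From \cite{CGS} we take only \eqref{Ddef} and the exact identity \eqref{M} below, and no result of \cite{CLM} is used.

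\subsection{Organization of the paper}
Section \ref{secpre} sets up the RH problem. Sections \ref{sech} and \ref{secR} solve it to leading order. The differential identities are derived in Section \ref{secdiff}, their two terms are evaluated in Sections \ref{secI1} and \ref{secI2}, and the theorems are proved in Section \ref{secend}.

Throughout, $\bigO$-terms are uniform for $(\theta,\alpha)$ in a given compact set, and $\delta,\delta'>0$ are small constants that depend only on this set. A prime denotes the derivative in $z$, except in $\zeta'(-1)$. The subscripts $+$ and $-$ denote boundary values from the left and from the right. We write $\psi=\Gamma'/\Gamma$, $\sigma_2=\left(\begin{smallmatrix}0&-i\\ i&0\end{smallmatrix}\right)$ and $\sigma_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$.

\section{Preliminary results from \texorpdfstring{\cite{CGS}}{Claeys, Girotti and Stivigny}}\label{secpre}
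Put
\[
q=\frac1{1+\theta},\qquad m=q\kappa,\qquad \mu=\tfrac12+m=q(1+\alpha)>0 .
\]
We translate the variable $z$ and the contours so that $s^{-z}F(z)$ becomes a constant multiple of $e^{V(z)}$, where
\begin{equation}\label{V}
V(z)=-z\ln s+\ln\Gamma(\mu+z)-\ln\Gamma(\mu-z/\theta).
\end{equation}
This function is analytic off $(-\infty,-\mu]\cup[\theta\mu,+\infty)$, and $e^V$ has zeros at
\[
z_j=\theta(\mu+j),\qquad j=0,1,2,\dots
\]
By \cite[Section 2]{CGS}, $D=\det(1-\mathbb M)$, where $\mathbb M$ is the trace class operator on $L^2(\gamma\cup\tilde\gamma)$ with kernel
\begin{equation}\label{M}
\frac{\mathbf f(u)^T\mathbf g(v)}{u-v},\qquad
\mathbf f=\frac1{2\pi i}\begin{pmatrix}\mathbf 1_\gamma\\ \mathbf 1_{\tilde\gamma}\end{pmatrix},\qquad
\mathbf g=\begin{pmatrix}-e^{-V}\mathbf 1_{\tilde\gamma}\\ e^{V}\mathbf 1_\gamma\end{pmatrix}.
\end{equation}
(In \cite{CGS} the factor $s^u$ on $\tilde\gamma$ is placed in $\mathbf f$, which does not affect the Fredholm series.) The associated RH problem is the following.

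\subsubsection*{RH problem for $Y$}
\begin{itemize}
\item[(a)] $Y:\C\setminus(\gamma\cup\tilde\gamma)\to\C^{2\times2}$ is analytic, with continuous boundary values.
\item[(b)] $Y_+=Y_-\left(\begin{smallmatrix}1&-e^V\\0&1\end{smallmatrix}\right)$ on $\gamma$, and $Y_+=Y_-\left(\begin{smallmatrix}1&0\\e^{-V}&1\end{smallmatrix}\right)$ on $\tilde\gamma$.
\item[(c)] $Y(z)=I+\bigO(z^{-1})$ as $z\to\infty$.
\end{itemize}
By the theory of integrable operators \cite{IIKS,DIZ}, this problem is solvable if and only if $D\ne0$. In that case the solution is unique, $\det Y=1$, and $(1-\mathbb M)^{-1}\mathbb M$ has the kernel
\begin{equation}\label{res}
\frac{\mathbf g(v)^TY_-(v)^{-1}Y_-(u)\mathbf f(u)}{u-v}.
\end{equation}

Define $\varphi\in(0,\pi)$ and $\zs$ by
\[
\cos\varphi=q(\theta-1),\qquad \sin\varphi=2q\sqrt\theta,\qquad \zs=te^{i\varphi}.
\]
Let $\Sigma=[\zb,0]\cup[0,\zs]$. Let $\Sigma_R$ consist of the ray from $\zs$ in the direction $e^{i\varphi/2}$ and its complex conjugate. Define $\Sigma_L$ in the same way with the direction $e^{i(\pi+\varphi)/2}$. All contours are oriented upward, see Figure \ref{fig}.

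The function $e^{V}$ decays faster than any exponential along non-real directions in the left half-plane, and $e^{-V}$ does so in the right half-plane. By continuing the pieces of $Y$ analytically, we may therefore move $\gamma$ onto $\Sigma\cup\Sigma_L$ and $\tilde\gamma$ onto $\Sigma\cup\Sigma_R$. This gives an equivalent RH problem, whose solution we again call $Y$. Its jump matrix on $\Sigma$ is the product $\left(\begin{smallmatrix}1&-e^V\\e^{-V}&0\end{smallmatrix}\right)$.

\begin{figure}
\centering
\begin{tikzpicture}[scale=0.9]
\draw[dashed] (-4,0)--(4,0);
\coordinate (A) at (110:1.5);
\coordinate (B) at (-110:1.5);
\draw[thick] (B)--(0,0)--(A);
\draw[thick,->] (0,0)--(110:0.7);
\draw[thick,->] (A)--++(55:1.6) node[right] {$\Sigma_R$};
\draw[thick,->] (A)--++(145:2) node[left] {$\Sigma_L$};
\draw[thick] (B)--++(-55:1.6) node[right] {$\Sigma_R$};
\draw[thick] (B)--++(-145:2) node[left] {$\Sigma_L$};
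\draw[dotted,thick] (A) circle (0.4);
\draw[dotted,thick] (B) circle (0.4);
\fill (A) circle (0.06);
\fill (B) circle (0.06);
\node at (0.25,1.4) {$\zs$};
\node at (0.25,-1.4) {$\zb$};
\node at (-0.55,0.45) {$\Sigma$};
\foreach \x in {0.3,0.6,...,3.7} \fill (\x,0) circle (0.04);
\node at (2,0.3) {$z_j$};
\end{tikzpicture}
\caption{The contours for $\theta<1$, the two disks that form $U$ (dotted), and the zeros $z_j$.}\label{fig}
\end{figure}

\section{Asymptotics of $g(z)$ and $h(z)$}\label{sech}
In this section we construct a function $h$, analytic off $\Sigma$, such that $h_++h_--V$ is constant on $\Sigma$. Its leading part $g$ is explicit in a Joukowski variable.

\subsection{The function $g$}
Let $r(z)=\sqrt{(z-\zs)(z-\zb)}$, with cut $\Sigma$ and $r\sim z$ at infinity. The equation
\begin{equation}\label{zw}
z=-qt\,\frac{(1+w)(1-\theta w)}{w}=qt\Big(\theta w+\theta-1-\frac1w\Big)
\end{equation}
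has the two roots
\[
w=\frac{z-\re\zs-r}{2\rho t},\qquad \hat w=\frac{z-\re\zs+r}{2\rho t}=-\frac1{\theta w}.
\]
They are exchanged across $\Sigma$. The root $w$ maps the complement of $\Sigma$ in the sphere conformally onto a Jordan domain $\Omega$ that does not depend on $t$. We have $w\sim-qt/z$ at infinity. The positive and negative half-axes are mapped onto $(-1,0)$ and $(0,1/\theta)$, and $\partial\Omega$ meets the real line only at $-1$ and $1/\theta$. We freely regard functions of $z$ as functions of $w$. From \eqref{zw},
\begin{equation}\label{fact}
\frac{z}{\rho t}=(1+w)(1+\hat w),\qquad -\frac z{qt}=(1-\theta w)(1-\theta\hat w),\qquad \frac tz=\frac1{1+w}-\frac1{1-\theta w}.
\end{equation}

Stirling's formula states that, in closed sectors not containing the negative axis,
\[
\eta(z):=\ln\frac{\Gamma(\mu+z)}{\sqrt{2\pi}}-(z+m)\ln z+z=\frac\lambda z+\bigO(z^{-2}),\qquad \lambda=\frac{m^2}{2}-\frac1{24}.
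\]
By \eqref{tkappa} we have $\ln s=\ln(\rho t)+\theta^{-1}\ln(qt/\theta)$. Hence, for non-real $z$,
\begin{equation}\label{split}
\begin{gathered}
V=V_0+m\ln z-m\ln(-z/\theta)+\eta(z)-\eta(-z/\theta),\\
V_0=z\ln\frac z{\rho t}+\frac z\theta\ln\frac{-z}{qt}-\frac z\rho .
\end{gathered}
\end{equation}
Define
\begin{equation}\label{g}
g=z\,y(w)-tw,\qquad y(w)=\ln(1+w)+\theta^{-1}\ln(1-\theta w).
\end{equation}
Then $dy/dw=t/z$, so $g'=y$. Since $y=-w^2/(2q)+\bigO(w^3)$, we have $g\sim qt^2/(2z)$ at infinity. Taking logarithms in \eqref{fact} gives $g(w)+g(\hat w)=V_0+\ell_0$ with $\ell_0=\re\zs/\rho$. Put
\[
\Phi_0=g(w)-g(\hat w)=2g-V_0-\ell_0 .
\]
Both $\Phi_0$ and $\Phi_0'=y(w)-y(\hat w)$ vanish at $\zs$, and one more differentiation gives
\begin{equation}\label{Phi''}
\Phi_0''=-\frac{z-\re\zs}{\rho\,z\,r(z)} .
\end{equation}
In particular, there is a conformal map $f$ near $\zs$ such that
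\begin{equation}\label{f}
\Phi_0=-\tfrac43f^{3/2},\qquad f(\zs)=0,\qquad f'(\zs)^{3/2}=\frac{e^{i(\pi/4-\varphi)}}{\rho}\sqrt{\frac{\sin\varphi}{2t}} .
\end{equation}

\begin{lemma}[Signs of $\re\Phi_0$]\label{lemsign}
For each $\delta>0$ there is $\delta'>0$ with the following property. At distance at least $\delta t/2$ from $\zs$ and $\zb$, the quantities $\re\Phi_0$ on $\Sigma_L$, $-\re\Phi_0$ on $\Sigma_R$, and $\re\Phi_{0,-}=-\re\Phi_{0,+}$ on $\Sigma$ are at least $\delta'(t+|z|)$.
\end{lemma}
\begin{proof}
By conjugation, it suffices to consider the upper half-plane. The function $\Phi_0/t$ depends only on $z/t$ and $\theta$, and it vanishes together with its derivative at $\zs$. So it suffices to show that each of the three quantities is strictly convex along its line. By \eqref{Phi''}, the reflection $z\mapsto-\bar z$, $\varphi\mapsto\pi-\varphi$ changes the sign of $\re(\rho\Phi_0)$. It exchanges $\Sigma_L$ with $\Sigma_R$, and it exchanges the two sides of $\Sigma$. Thus we need only treat $\Sigma_R$ for all $\varphi$, and $\Sigma$ for $\varphi\le\pi/2$. Let $A_1=\arg(z-\re\zs)$ and $A_2=\arg(z-\zb)$.

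On $\Sigma_R$ we have $\frac\varphi2\le A_1\le A_2\le\frac\pi2$ and $\frac\varphi2\le\arg z\le\varphi$. Hence
\[
\arg(-e^{i\varphi}\Phi_0'')=\tfrac{3\varphi}4+A_1-\tfrac{A_2}2-\arg z\in\big[\tfrac{\varphi-\pi}4,\tfrac{\varphi+\pi}4\big].
\]
On the right side of $(0,\zs)$ we have $\arg(z-\zs)=\varphi-\pi$, $\frac\pi2\le A_1<\pi$ and $\frac\pi2\le A_2\le\pi-\varphi$. Hence
\[
\arg(e^{2i\varphi}\Phi_{0,-}'')=\tfrac{\varphi-\pi}2+A_1-\tfrac{A_2}2\in\big[\varphi-\tfrac\pi2,\tfrac\varphi2+\tfrac\pi4\big).
\]
In both cases the second derivative along the line has positive real part.
\end{proof}

\subsection{The function $h$}
For a function $\phi$ of $z$ and for $w\in\Omega$, let
\[
\mathcal P[\phi](w)=\frac1{2\pi i}\int_{\partial\Omega}\phi(z(v))\Big(\frac1{v-w}-\frac1v\Big)dv ,
\]
with $\partial\Omega$ oriented counterclockwise. We set $h=\mathcal P[V]$. Then $h=h_\infty/z+\bigO(z^{-2})$ at infinity for some number $h_\infty$. Since $z(v)=z(\hat v)$, the Plemelj formula gives $h(w)+h(\hat w)=V+\ell$ on $\partial\Omega$ for some real constant $\ell$. Put
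\[
\Phi=2h-V-\ell,\qquad k(w)=\frac{\theta w}{1-\theta w}.
\]

\begin{proposition}[Asymptotics of $h$]\label{proph}
\textup{(a)} As a function of $w$, $h-g$ extends analytically to $\C\setminus\big((-\infty,-1]\cup[1/\theta,+\infty)\big)$. On compact subsets of this domain,
\[
h-g=m\ln\frac{1+w}{1-\theta w}+\bigO(t^{-1}).
\]
The boundary values of $h-g$ on $\Sigma$ are $\bigO(\ln t)$.

\textup{(b)} The function $H(z)=h(z)-\ln\big(\Gamma(\mu+z)/\sqrt{2\pi}\big)$ extends analytically from $(0,+\infty)$ to $\{|z|<\delta t\}\cup\{|\arg z|<\delta\}$. There,
\begin{equation}\label{H}
H=g-z\ln z+z+m\ln\frac{1+w}{(1-\theta w)z}+\frac{\lambda(1-\theta)}{t}\,k+E,
\end{equation}
where $E=E_\infty/(z+t)+\bigO((t+|z|)^{-2})$ for a number $E_\infty=\bigO(t^{-1})$. Moreover,
\begin{equation}\label{H0}
H(0)=t+m\ln\frac qt+\bigO(t^{-1}),\qquad H'(0)=-\frac{\ln q}{\theta}-\ln t+\bigO(t^{-1}),
\end{equation}
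and $H^{(j)}(z)=\bigO((t+|z|)^{1-j})$ for $j=2,3,4$ and real $z\ge-\delta t/2$.
\end{proposition}
\begin{proof}
If $\phi=\phi_1(w)+\phi_1(\hat w)+\text{const}$, where $\phi_1$ is analytic in $\Omega$ and $\phi_1(0)=0$, then $\mathcal P[\phi]=\phi_1$. So \eqref{fact} and \eqref{split} give
\[
h=g+m\ln\frac{1+w}{1-\theta w}+\mathcal P[\eta(z)]-\mathcal P[\eta(-z/\theta)].
\]
The function $\eta(z(v))$ is analytic off $(-\infty,-1]\cup[0,1/\theta]$. In $\mathcal P[\eta(z)]$ we may therefore replace $\partial\Omega$ by any fixed loop around $[0,1/\theta]$ that avoids $(-\infty,-1]$. We pick up the residue $\eta(z)$ if $w$ lies outside the loop. On the loop, $\eta=\lambda/z+\bigO(t^{-2})$. The last identity in \eqref{fact} then gives
\begin{equation}\label{Peta}
\mathcal P[\eta(z)]=\frac\lambda t\,k+e_1(w)+\begin{cases}\lambda/z,& w\text{ inside the loop},\\ \eta(z),& w\text{ outside the loop}.\end{cases}
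\end{equation}
Note that $\frac\lambda tk+\frac\lambda z=-\frac\lambda t\frac{w}{1+w}$. In the same way, inside any fixed loop around $[-1,0]$ that avoids $[1/\theta,+\infty)$,
\[
\mathcal P[\eta(-z/\theta)]=\frac{\lambda\theta}{t}\,k+e_2(w).
\]
Here $e_1$ and $e_2$ are analytic and $\bigO(t^{-2})$ away from the loops, and they vanish at $w=0$. Taking large loops proves the first statement in (a).

For (b), use the second line of \eqref{Peta} when $|z|<\delta t$. This gives \eqref{H} with $E=e_1-e_2$. Use the first line when $|z|\ge\delta t/2$ and $|\arg z|<\delta$. This gives \eqref{H} with $E=e_1-e_2+\lambda/z-\eta(z)$. The estimate for $E$ follows, because $w=-qt/z+\bigO(t^2/z^2)$ in this sector. By \eqref{fact}, $(1+w)/z$ is analytic at $z=0$, where $w=-1$, and it equals $1/t$ there. So the right-hand side of \eqref{H} is analytic at $0$, and \eqref{H0} follows from \eqref{g}. We also read off that $H''=\bigO((t+|z|)^{-1})$. Cauchy's estimate gives the bounds on the higher derivatives.

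Finally, near $w=-1$ we have found that
\[
h-g=m\ln\frac{1+w}{(1-\theta w)z}+\big(\eta(z)+m\ln z\big)+\bigO(t^{-1}),
\]
which is $\bigO(\ln t)$ on $\Sigma$. The same argument applies near $w=1/\theta$.
\end{proof}

Put $\Phi_1=\Phi-\Phi_0$. Near $\zs$, part (a) shows that $\Phi_1=(h-g)(w)-(h-g)(\hat w)$. Therefore, for $|z-\zs|\le2\delta t$,
\begin{equation}\label{Phi1}
(z-\zs)^{-1/2}\Phi_1\text{ is analytic},\qquad \Phi_1=\bigO(1),\qquad \Phi_1=\bigO(t^{-1})\ \text{ if }\kappa=0 .
\end{equation}
On $\Sigma_L\cup\Sigma_R$, both $h-g$ and $V-V_0$ are bounded and $\Phi_1(\zs)=0$, so $\Phi_1=\bigO(1)$. On $\Sigma$ we have $\Phi_{1,\pm}=\bigO(\ln t)$. Hence Lemma \ref{lemsign} also holds for $\Phi$ when $t$ is large.

\section{Asymptotics of $R(z)$}\label{secR}
In this section we solve the RH problem to leading order. Let $U$ be the union of the disks of radius $\delta t$ centered at $\zs$ and $\zb$, and let $\So=(\Sigma\cup\Sigma_L\cup\Sigma_R)\setminus U$. Define
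\[
\beta(z)=\Big(\frac{z-\zb}{z-\zs}\Big)^{1/4},\qquad Q=e^{\sigma_2\ln\beta},
\]
with cut $\Sigma$ and $\beta(\infty)=1$. Then $Q_+=Q_-\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ on $\Sigma$, and $Q^{-1}Q'=(\beta'/\beta)\sigma_2$. Outside $U$, define $R$ by
\begin{equation}\label{Rdef}
Y=e^{-\ell\sigma_3/2}\,R\,Q\,e^{-(h-\ell/2)\sigma_3}.
\end{equation}

\begin{proposition}[Asymptotics of $R$]\label{propR}
For large $t$ the RH problem for $Y$ is solvable, so that $D>0$. Outside $U$, and up to the contours,
\[
R=I+\bigO\big((t+|z|)^{-1}\big),\qquad R'=\bigO\big((t+|z|)^{-2}\big).
\]
On $\So$, the jumps $R_+-R_-$ and $R_+'-R_-'$ are $\bigO(e^{-\delta'(t+|z|)})$.
\end{proposition}
\begin{proof}
Let $S=e^{\ell\sigma_3/2}Ye^{(h-\ell/2)\sigma_3}$. Then $S\to I$ at infinity, and the jump matrices of $S$ are
\begin{equation}\label{JS}
\begin{pmatrix}1&-e^{-\Phi}\\0&1\end{pmatrix}\text{ on }\Sigma_L,\qquad
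\begin{pmatrix}1&0\\e^{\Phi}&1\end{pmatrix}\text{ on }\Sigma_R,\qquad
\begin{pmatrix}e^{\Phi_+}&-1\\1&0\end{pmatrix}\text{ on }\Sigma .
\end{equation}
By Lemma \ref{lemsign} for $\Phi$, they are exponentially close to those of $Q$ away from $\zs$ and $\zb$.

Near $\zs$ we use the usual Airy parametrix. Let $u_j(f)=e^{2\pi ij/3}\Ai(e^{2\pi ij/3}f)$, so that $u_0+u_1+u_2=0$. Going counterclockwise around $\zs$, we meet the right side of $\Sigma$, then $\Sigma_R$, then $\Sigma_L$, and then the left side of $\Sigma$. In the three sectors between these lines, let the first row of $A$ be $2\sqrt\pi$ times
\[
(u_1,u_0),\qquad(-u_2,u_0),\qquad(-u_2,-u_1),
\]
respectively. Let the second row be the $f$-derivative of the first. Then $A$ has the jumps \eqref{JS} with $\Phi$ replaced by $0$. By \eqref{f}, the limits of $\arg f$ at $\zs$ along the four lines are
\[
\tfrac\varphi3-\tfrac{5\pi}6,\qquad\tfrac{\pi-\varphi}6,\qquad\tfrac{4\pi-\varphi}6,\qquad\tfrac\varphi3+\tfrac{7\pi}6 .
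\]
For small $\delta$, $\arg f$ therefore stays in compact subsets of $(-\pi,\frac\pi3)$, $(-\frac\pi3,\pi)$ and $(\frac\pi3,\frac{5\pi}3)$ in the three sectors. In these ranges the asymptotics of $\Ai$ \cite[\S9.7]{NIST} give
\[
A=f^{-\sigma_3/4}B\big(I+\bigO(f^{-3/2})\big)e^{\frac23f^{3/2}\sigma_3},\qquad B=\begin{pmatrix}i&1\\i&-1\end{pmatrix}.
\]
Define
\[
P=\big(Qe^{-\Phi_1\sigma_3/2}B^{-1}f^{\sigma_3/4}\big)\,A\,e^{\Phi\sigma_3/2}.
\]
The factor in parentheses has no jump on $\Sigma$, because $\Phi_{1,+}=-\Phi_{1,-}$ and $B\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)=-i\sigma_3B$. It is $\bigO(|z-\zs|^{-1/2})$ at $\zs$, hence analytic. So $P$ has the same jumps as $S$. On the circle $|z-\zs|=\delta t/2$ we have $|f|^{3/2}\asymp t$ and $\Phi_1=\bigO(1)$, so $PQ^{-1}=I+\bigO(t^{-1})$. Near $\zb$ we use $\overline{P(\bar z)}$.

Let $R=SP^{-1}$ in the two disks of radius $\delta t/2$, and $R=SQ^{-1}$ elsewhere. This agrees with \eqref{Rdef}. The jump matrix $J_R$ of $R$ is $I+\bigO(t^{-1})$ on the two circles, and it is $I+\bigO(e^{-\delta'(t+|z|)})$ on the other contours. In the variable $z/t$ the contours do not depend on $t$, and $J_R-I$ is $\bigO(t^{-1})$ in $L^1\cap L^\infty$. By the small norm theory \cite[Section 7]{DKMVZ}, $R$ exists for large $t$, is given by a Neumann series, and satisfies
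\[
R(z)=I+\frac1{2\pi i}\int\frac{R_-(\xi)(J_R(\xi)-I)}{\xi-z}\,d\xi ,
\]
with $R_--I=\bigO(t^{-1})$ in $L^2$ of the rescaled contour. This gives the bounds on $R$ and $R'$ away from the contours. Within a fixed small distance of $\So$, the branches of $\Phi$ are analytic with derivative $\bigO(\ln(t+|z|))$. So $J_R$ is analytic there and obeys the same estimate. Moving $\So$ slightly shows that the bounds hold up to $\So$. The last statement follows from $R_+=R_-J_R$.
\end{proof}

Put $Z=Q^{-1}R^{-1}R'Q$ and $\varepsilon=Z_{11}$. The matrix $Z$ is traceless, since $\det R=1$. The jump of $Q$ exchanges its diagonal entries. So Proposition \ref{propR} gives $Z=\bigO((t+|z|)^{-2})$ outside $U$, and
\begin{equation}\label{epsjump}
\varepsilon_+-\varepsilon_-\ \text{ on }\So\setminus\Sigma\quad\text{and}\quad\varepsilon_++\varepsilon_-\ \text{ on }\So\cap\Sigma\quad\text{are }\bigO(e^{-\delta'(t+|z|)}).
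\end{equation}

\section{Differential identities in $\alpha$ and $\theta$}\label{secdiff}
In this section we express the derivatives of $\ln D$ in terms of $h$ and $\varepsilon$. The first step, \eqref{raw} below, is a case of the general formula of Bertola and Cafasso \cite{BC}, which is also the starting point in \cite{CGS,CLM}. We include its short proof.

For a function $\phi$ defined off $\So\cup U$, write
\[
\oint\phi=\int_{\So}(\phi_--\phi_+)\,dz+\int_{\partial U}\phi\,dz ,
\]
with $\partial U$ oriented counterclockwise. This is the integral around $\So\cup U$. By Cauchy's theorem, it vanishes if $\phi$ is analytic off this set and is $\bigO(z^{-2})$ at infinity.

\begin{lemma}[Differential identity]\label{lemdiff}
Let a dot denote the derivative, at fixed $z$, with respect to a parameter in $V$. For large $t$ we have $\dot D/D=I_1+I_2$, where
\[
I_1=-\frac1{2\pi i}\oint\dot V\,h',\qquad I_2=\frac1{2\pi i}\oint\dot V\,\varepsilon .
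\]
\end{lemma}
\begin{proof}
We first use the disjoint contours $\gamma$ and $\tilde\gamma$. Let $\omega=(Y^{-1}Y')_{11}$. By \eqref{M}, $\dot{\mathbb M}$ is $\mathbb M$ composed with multiplication by $\dot V(\mathbf 1_\gamma-\mathbf 1_{\tilde\gamma})$. The kernel \eqref{res} equals $\mathbf g^TY_-^{-1}Y_-'\mathbf f$ on the diagonal. The jump relations give
\[
\omega_+-\omega_-=e^V(Y_-^{-1}Y_-')_{21}\ \text{ on }\gamma,\qquad \omega_+-\omega_-=e^{-V}(Y_-^{-1}Y_-')_{12}\ \text{ on }\tilde\gamma .
\]
In both cases this is $2\pi i(\mathbf 1_\gamma-\mathbf 1_{\tilde\gamma})\,\mathbf g^TY_-^{-1}Y_-'\mathbf f$. Hence
\begin{equation}\label{raw}
\frac{\dot D}{D}=-\operatorname{Tr}\big((1-\mathbb M)^{-1}\dot{\mathbb M}\big)=\frac1{2\pi i}\int_{\gamma\cup\tilde\gamma}\dot V(\omega_--\omega_+)\,dz .
\end{equation}
Now move the contours as in Section \ref{secpre} and apply Cauchy's theorem inside $U$. The right-hand side becomes $\frac1{2\pi i}\oint\dot V\omega$. Since $Q^{-1}Q'$ is off-diagonal, \eqref{Rdef} gives $\omega=-h'+\varepsilon$.
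\end{proof}

We apply the lemma to two variations, both at fixed $t$.

\medskip\noindent\emph{Variation of $\alpha$.} Replace $\mu$ by $\mu+\tau/\theta$ in the last term of \eqref{V}. Up to a translation of $z$ and an additive constant in $V$, neither of which affects $D$, this replaces $\alpha$ by $\alpha+\tau$. So $\partial_\alpha\ln D$ is obtained from
\begin{equation}\label{VA}
\dot V=-\theta^{-1}\psi(\mu-z/\theta).
\end{equation}

\noindent\emph{Variation of $\theta$ along $\kappa=0$.} Here $\mu=\frac12$, $m=0$ and $\lambda=-\frac1{24}$. We write $\frac{d}{d\theta}$ for this derivative. From $\ln s=\ln(\rho t)+\theta^{-1}\ln(qt/\theta)$ we get
\begin{equation}\label{VB}
\dot V=\frac z{\theta^2}\Big(1+\ln\frac{qt}{\theta}-\psi\big(\tfrac12-z/\theta\big)\Big).
\end{equation}

\section{Asymptotics of $I_1$}\label{secI1}
In this section we write $I_1$ as a sum over the points $z_j$ and evaluate that sum.

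\begin{proposition}[Large $t$ asymptotics of $I_1$]\label{propI1}
For the variation of $\alpha$,
\begin{equation}\label{I1A}
I_1=\frac{t-\kappa\ln t}{\theta}-\partial_\alpha\Lambda+\bigO(t^{-1}).
\end{equation}
For the variation of $\theta$ along $\kappa=0$,
\begin{equation}\label{I1B}
I_1=\frac{t^2}{4\theta^2}+\frac{1-\theta^{-2}}{24}\ln t-\frac{d\Lambda}{d\theta}-\frac{\theta-1}{24\theta(1+\theta)}+\bigO(t^{-1}).
\end{equation}
\end{proposition}

Since $h$ is analytic off $\Sigma$, the integral $I_1$ runs over a loop around $\Sigma$ that encloses no $z_j$. On this loop,
\[
\psi(\mu-z/\theta)=\lim_{J\to+\infty}\Big[\ln J-\sum_{j<J}\frac{\theta}{z_j-z}\Big]
\]
uniformly. The residue theorem outside the loop gives
\begin{equation}\label{resid}
\oint h'=0,\qquad \frac1{2\pi i}\oint zh'=-h_\infty,\qquad \frac1{2\pi i}\oint\frac{z^ph'}{z_j-z}=z_j^p\,h'(z_j)\quad(p=0,1).
\end{equation}
We have $h'(z_j)=\psi(1+\alpha+\theta j)+H'(z_j)$. The points $z_j=\theta m+\theta(j+\frac12)$, $0\le j<J$, are the midpoints of a uniform partition of $[\theta m,\theta m+\theta J]$. So the midpoint rule, in its two standard forms, reads
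\begin{equation}\label{mid}
\theta\sum_{j<J}\phi(z_j)=\int\phi+\bigO\Big(\int|\phi''|\Big)=\int\phi-\frac{\theta^2}{24}\int\phi''+\bigO\Big(\int|\phi'''|\Big),
\end{equation}
with all integrals over that interval. Below, $X=\kappa+\theta J$, and $o(1)$ refers to $J\to+\infty$ at fixed $t$.

\subsection{Proof of \eqref{I1A}}
By \eqref{VA} and \eqref{resid}, $I_1=-\sum_{j\ge0}h'(z_j)$. Apply the first form of \eqref{mid} to $\phi=H'$. By Proposition \ref{proph}(b),
\[
\theta\sum_{j<J}H'(z_j)=H(\theta m+\theta J)-H(\theta m)+\bigO(t^{-1}).
\]
Since $h$ vanishes at infinity and $\mu+\theta m+\theta J=\frac12+X$, we have
\[
H(\theta m+\theta J)=-X\ln X+X+o(1)=-\theta\,\partial_\alpha L(X)+o(1).
\]
By \eqref{Lambda}, this term and the digamma terms add up to $\partial_\alpha\Lambda$. Thus $I_1=\theta^{-1}H(\theta m)-\partial_\alpha\Lambda+\bigO(t^{-1})$. Finally, \eqref{H0} gives
\[
H(\theta m)=H(0)+\theta mH'(0)+\bigO(t^{-1})=t-\kappa\ln t+\bigO(t^{-1}).
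\]
This proves \eqref{I1A}.\qed

\subsection{Proof of \eqref{I1B}}
Now $\kappa=0$ and $X=\theta J$. By \eqref{VB} and \eqref{resid},
\begin{equation}\label{sumB}
-I_1=\lim_{J\to+\infty}\bigg[\frac1\theta\sum_{j<J}z_jh'(z_j)+\frac{h_\infty}{\theta^2}\Big(\ln\frac X{qt}-1\Big)\bigg].
\end{equation}
For a function $\phi$ with $\phi\sim\phi_\infty/z$ as $z\to+\infty$, put
\[
\mathcal J(\phi)=\lim_{X\to+\infty}\bigg[\int_0^Xz\phi'\,dz+\phi_\infty\Big(\ln\frac X{qt}-1\Big)\bigg].
\]
By \eqref{H}, $H=\tilde g-z\ln z+z$ with $\tilde g=g+\frac{\theta-1}{24t}k+E$. Since $h=\tilde g+\eta$, we have $h_\infty=\tilde g_\infty-\frac1{24}$. Apply the second form of \eqref{mid} to $\phi=zH'$. Here $\phi'(0)=H'(0)$, $\phi'(X)=-\ln X-1+o(1)$ and $\int|\phi'''|=\bigO(t^{-1})$. We obtain
\[
\frac1\theta\sum_{j<J}z_jH'(z_j)=\frac1{\theta^2}\int_0^Xz\tilde g'\,dz-\frac{X^2\ln X}{2\theta^2}+\frac{X^2}{4\theta^2}+\frac{\ln X+1+H'(0)}{24}+\bigO(t^{-1})+o(1).
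\]
On the other hand, differentiating \eqref{Lambda} along $\kappa=0$ gives
\[
\frac{d\Lambda}{d\theta}=\lim_{J\to+\infty}\bigg[\frac1\theta\sum_{j<J}z_j\psi(\tfrac12+z_j)-\frac{X^2\ln X}{2\theta^2}+\frac{X^2}{4\theta^2}+\frac{\ln X+1}{24}-\frac{\ln X-1}{24\theta^2}\bigg].
\]
Inserting both formulas into \eqref{sumB}, we find
\begin{equation}\label{almost}
-I_1=\frac{d\Lambda}{d\theta}+\frac{\mathcal J(\tilde g)}{\theta^2}+\frac{H'(0)}{24}+\frac{\ln(qt)}{24\theta^2}+\bigO(t^{-1}).
\end{equation}

It remains to compute $\mathcal J(\tilde g)$. The estimate for $E$ in Proposition \ref{proph}(b) and an integration by parts give $\mathcal J(E)=\bigO(t^{-1})$. For $g$ and $k$ we integrate in $w$, from $-1$ to $w(X)\sim-qt/X$. Using $g'=y$, $z\,dy=t\,dw$ and \eqref{zw}, we get
\begin{align*}
\int_0^Xzg'\,dz&=\frac{X^2}2\,y(w(X))-\frac t2\int_{-1}^{w(X)}z\,dw=\frac{qt^2}4\Big(1-\theta-2\ln\frac X{qt}\Big)+o(1),\\
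\int_0^Xzk'\,dz&=-\rho t\int_{-1}^{w(X)}\Big(\frac1w+\frac{1+\theta}{1-\theta w}\Big)dw=\rho t\ln\frac X{qt}+t\ln q+o(1).
\end{align*}
Since $g_\infty=qt^2/2$ and $k_\infty=-\rho t$, it follows that
\[
\mathcal J(g)=-\frac{t^2}4,\qquad \mathcal J(k)=t(\rho+\ln q).
\]
Substitute these values and \eqref{H0} into \eqref{almost}. The terms containing $\ln q$ cancel, and we obtain \eqref{I1B}.\qed

\section{Asymptotics of $I_2$}\label{secI2}
In this section we evaluate $I_2$ by means of a loop equation.

\begin{proposition}[Large $t$ asymptotics of $I_2$]\label{propI2}
For the variation of $\alpha$, $I_2=\bigO(t^{-1})$. For the variation of $\theta$ along $\kappa=0$,
\[
I_2=\frac1{12(1+\theta)}+\bigO(t^{-1}).
\]
\end{proposition}

\begin{lemma}[Loop equation]\label{lemloop}
Let $\kappa=0$. There is a function $\mathcal A$, analytic on $\overline U$, such that
\[
\Phi_0'\,\varepsilon=(\beta'/\beta)^2+\mathcal A+\bigO(t^{-3})\qquad\text{on }\partial U .
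\]
\end{lemma}
\begin{proof}
The matrix $\Psi=e^{\ell\sigma_3/2}Ye^{V\sigma_3/2}$ has constant jumps, and each of its pieces continues analytically to the disks. So $\Psi'\Psi^{-1}$ is analytic on $\overline U$, and hence so is $\det(\Psi^{-1}\Psi')$. On $\partial U$, \eqref{Rdef} gives $\Psi=RQe^{-\Phi\sigma_3/2}$. Thus $\Psi^{-1}\Psi'$ is conjugate to
\[
-\tfrac12\Phi'\sigma_3+(\beta'/\beta)\sigma_2+Z .
\]
On $\partial U$ we have $\Phi_0'=\bigO(1)$, $\beta'/\beta=\bigO(t^{-1})$ and $Z=\bigO(t^{-2})$. By \eqref{Phi1}, also $\Phi_1'=\bigO(t^{-2})$. Therefore
\[
-\det(\Psi^{-1}\Psi')=\tfrac14(\Phi_0')^2+\tfrac12\Phi_0'\Phi_1'-\Phi_0'\varepsilon+(\beta'/\beta)^2+\bigO(t^{-3}).
\]
By \eqref{f} and \eqref{Phi1}, the first two terms on the right are analytic on $\overline U$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propI2}]
Since $\oint\varepsilon=0$, we may add a constant to $\dot V$. For \eqref{VA}, the integral of $|\dot V+\theta^{-1}\ln t|$ over $\Sigma\cup\partial U$ is $\bigO(t)$. Moreover $\varepsilon=\bigO(t^{-2})$, and the rays contribute an exponentially small amount by \eqref{epsjump}. This proves the first statement.

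Now vary $\theta$ along $\kappa=0$. By \eqref{split}, $\dot V-\dot V_0=-\theta^{-2}z\,\eta'(-z/\theta)$ is bounded on the contours, so it contributes $\bigO(t^{-1})$ to $I_2$. Next, write
\[
\dot V_0=2\dot g-\dot\ell_0-\dot\Phi_0 .
\]
The expression \eqref{g} is stationary in $w$, so $\dot g=z\,\partial_\theta y(w)$. This function is bounded and analytic off $\Sigma$. Hence $\oint(2\dot g-\dot\ell_0)\varepsilon=0$. The function $\dot\Phi_0$ changes sign across $\Sigma$ and has no jump on the rays. So by \eqref{epsjump}, the jump of $\dot\Phi_0\varepsilon$ is exponentially small on all of $\So$. We conclude that
\[
I_2=-\frac1{2\pi i}\int_{\partial U}\dot\Phi_0\,\varepsilon\,dz+\bigO(t^{-1}).
\]
The quotient $\dot\Phi_0/\Phi_0'$ is analytic and $\bigO(t)$ on $\overline U$. Indeed, near $\zs$ it equals
\[
\frac{\dot f}{f'}=-\dot z_\star+(z-\zs)\,\frac d{d\theta}\ln f'(\zs)+\bigO\big((z-\zs)^2\big).
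\]
Multiply the identity of Lemma \ref{lemloop} by this quotient and integrate over $\partial U$. Since $\beta'/\beta=\frac14\big(\frac1{z-\zb}-\frac1{z-\zs}\big)$, the residue at $\zs$ is
\[
\frac1{16}\Big(\frac d{d\theta}\ln f'(\zs)+\frac{2\dot z_\star}{\zs-\zb}\Big).
\]
The residue at $\zb$ is its complex conjugate. Thus
\[
I_2=-\frac18\,\frac d{d\theta}\ln\big|f'(\zs)(\zs-\zb)\big|+\bigO(t^{-1}).
\]
By \eqref{f} and $\sin^2\varphi=4\rho q$, we have $|f'(\zs)(\zs-\zb)|^3=4t^2\rho^{-2}\sin^4\varphi=64q^2t^2$. So the main term is $-\frac1{12}\frac d{d\theta}\ln q=\frac1{12(1+\theta)}$.
\end{proof}

\section{Proofs of the theorems}\label{secend}

\subsection{Proof of Theorem \ref{thm2}}
By Lemma \ref{lemdiff} and Propositions \ref{propI1} and \ref{propI2}, at fixed $t$,
\begin{align*}
\frac d{d\theta}\ln D&=\frac{t^2}{4\theta^2}+\frac{1-\theta^{-2}}{24}\ln t+\frac1{24\theta}-\frac{d\Lambda}{d\theta}+\bigO(t^{-1})\qquad\text{along }\kappa=0,\\
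\partial_\alpha\ln D&=\frac{t-\kappa\ln t}{\theta}-\partial_\alpha\Lambda+\bigO(t^{-1}).
\end{align*}
The explicit terms are the corresponding derivatives of the explicit terms in \eqref{main}. At $(\theta,\alpha)=(1,0)$, \eqref{main} holds without error term, by \eqref{base} and \eqref{Lambda1}. Integrate the first identity from $(1,0)$ to $(\theta,\frac{\theta-1}2)$, and the second from there to $(\theta,\alpha)$. The path stays in a compact subset of $(0,+\infty)\times(-1,+\infty)$, so the total error is $\bigO(t^{-1})$.\qed

\subsection{Proof of Theorem \ref{thm1}}
Substitute \eqref{tkappa} into \eqref{main}. This gives \eqref{exp} with $a$ and $b$ as in \eqref{rab}, and with
\[
\frac c\rho=\frac{(\theta-1)^2-12\kappa^2}{24\theta}=\frac{6\alpha\theta-6\alpha(1+\alpha)-(\theta-1)^2}{12\theta},
\]
which is \eqref{c}. It also gives
\begin{equation}\label{lnC}
\ln C=\zeta'(-1)-\Lambda(\theta,\alpha)+\frac c\rho\ln(1+\theta)+\Big(\frac c\rho\,\frac{1-\theta}{1+\theta}+\frac1{24}\Big)\ln\theta .
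\end{equation}
Take $J=N+1$ in \eqref{Lambda}, so that $\kappa+\theta J=\theta N+\nu$, and expand $L(\theta N+\nu)$ for large $N$. Comparison with \eqref{d} shows that
\[
d(\theta,\alpha)=\Lambda(\theta,\alpha)-\ln\frac{\Gamma(1+\alpha)}{\sqrt{2\pi}}+\frac{12\nu^2-1-\theta^2}{24\theta}\ln\theta .
\]
Together with \eqref{Lambda1}, this yields
\[
\zeta'(-1)-\Lambda(\theta,\alpha)=\ln\frac{G(1+\alpha)}{(2\pi)^{\alpha/2}}+d(1,\alpha)-d(\theta,\alpha)+\frac{12\nu^2-1-\theta^2}{24\theta}\ln\theta .
\]
So \eqref{lnC} is the same as \eqref{C}, because
\[
\frac c\rho\,\frac{1-\theta}{1+\theta}+\frac1{24}+\frac{12\nu^2-1-\theta^2}{24\theta}=\frac{24\alpha(\alpha+2)+15+3\theta+4\theta^2}{24(1+\theta)} .
\]
This completes the proof.\qed

\subsection{Proof of Theorem \ref{thm3}}
Apply Lemma \ref{lemdiff} with $\dot V=-z$ and evaluate both integrals at infinity. This gives
\[
\rho\,t\,\partial_t\ln D=s\,\partial_s\ln D=-h_\infty+\lim_{z\to\infty}z\,(R_{11}(z)-1).
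\]
Insert the full Stirling series into the loop integrals in the proof of Proposition \ref{proph}. Then $h-g$ has a complete expansion in powers of $1/t$ on the compact sets of part (a). Hence so do $h_\infty$ and $\Phi_1$, the latter as a function of $z/t$ near the endpoints. With the full Airy series, the same is true of $J_R$ on the two circles. By the Neumann series it is then true of $\lim z(R_{11}-1)$. Thus $t\,\partial_t\ln D$ has an asymptotic series $\sum_{j\ge-2}c_jt^{-j}$, whose coefficients are real because $D$ is real. We integrate it term by term. Theorem \ref{thm2} identifies the growing terms and the constant of integration.\qed

\begin{thebibliography}{99}
\small
\bibitem{ACKM} J. Ambj{\o}rn, L. Chekhov, C. F. Kristjansen and Yu. Makeenko, Matrix model calculations beyond the spherical limit, \emph{Nuclear Phys. B} \textbf{404} (1993), 127--172.

\bibitem{Bar} E. W. Barnes, The theory of the double gamma function, \emph{Philos. Trans. Roy. Soc. London Ser. A} \textbf{196} (1901), 265--387.

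\bibitem{BE} M. Berg\`ere and B. Eynard, Determinantal formulae and loop equations, arXiv:0901.3273.

\bibitem{BC} M. Bertola and M. Cafasso, The transition between the gap probabilities from the Pearcey to the Airy process---a Riemann--Hilbert approach, \emph{Int. Math. Res. Not.} (2012), 1519--1568.

\bibitem{Bor} A. Borodin, Biorthogonal ensembles, \emph{Nuclear Phys. B} \textbf{536} (1999), 704--732.

\bibitem{CLM} C. Charlier, J. Lenells and J. Mauersberger, Higher order large gap asymptotics at the hard edge for Muttalib--Borodin ensembles, \emph{Comm. Math. Phys.} \textbf{384} (2021), 829--907; arXiv:1906.12130.

\bibitem{CLM2} C. Charlier, J. Lenells and J. Mauersberger, The multiplicative constant for the Meijer-$G$ kernel determinant, \emph{Nonlinearity} \textbf{34} (2021), 2837--2877.

\bibitem{Che} D. Cheliotis, Triangular random matrices and biorthogonal ensembles, \emph{Statist. Probab. Lett.} \textbf{134} (2018), 36--44.

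\bibitem{CGS} T. Claeys, M. Girotti and D. Stivigny, Large gap asymptotics at the hard edge for product random matrices and Muttalib--Borodin ensembles, \emph{Int. Math. Res. Not.} (2019), 2800--2847; arXiv:1612.01916.

\bibitem{DIZ} P. Deift, A. Its and X. Zhou, A Riemann--Hilbert approach to asymptotic problems arising in the theory of random matrix models, and also in the theory of integrable statistical mechanics, \emph{Ann. of Math.} \textbf{146} (1997), 149--235.

\bibitem{DKV} P. Deift, I. Krasovsky and J. Vasilevska, Asymptotics for a determinant with a confluent hypergeometric kernel, \emph{Int. Math. Res. Not.} (2011), 2117--2160.

\bibitem{DKMVZ} P. Deift, T. Kriecherbauer, K. T.-R. McLaughlin, S. Venakides and X. Zhou, Strong asymptotics of orthogonal polynomials with respect to exponential weights, \emph{Comm. Pure Appl. Math.} \textbf{52} (1999), 1491--1552.

\bibitem{DZ} P. Deift and X. Zhou, A steepest descent method for oscillatory Riemann--Hilbert problems. Asymptotics for the MKdV equation, \emph{Ann. of Math.} \textbf{137} (1993), 295--368.

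\bibitem{Ehr} T. Ehrhardt, The asymptotics of a Bessel-kernel determinant which arises in random matrix theory, \emph{Adv. Math.} \textbf{225} (2010), 3088--3133.

\bibitem{For} P. J. Forrester, Asymptotics of spacing distributions at the hard edge for $\beta$-ensembles, arXiv:1208.2388.

\bibitem{FW} P. J. Forrester and D. Wang, Muttalib--Borodin ensembles in random matrix theory---realisations and correlation functions, \emph{Electron. J. Probab.} \textbf{22} (2017), no. 54.

\bibitem{IIKS} A. R. Its, A. G. Izergin, V. E. Korepin and N. A. Slavnov, Differential equations for quantum correlation functions, \emph{Internat. J. Modern Phys. B} \textbf{4} (1990), 1003--1037.

\bibitem{Mut} K. A. Muttalib, Random matrix models with additional interactions, \emph{J. Phys. A} \textbf{28} (1995), L159--L164.

\bibitem{NIST} F. W. J. Olver, D. W. Lozier, R. F. Boisvert and C. W. Clark (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

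\bibitem{TW} C. A. Tracy and H. Widom, Level spacing distributions and the Bessel kernel, \emph{Comm. Math. Phys.} \textbf{161} (1994), 289--309.
\end{thebibliography}

\end{document}
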